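\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Triangular forms for exponentially small perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $T$ is an operator on a separable Hilbert space with no nontrivial hyperinvariant subspace and $\e>0$, then there is an operator $F$ with singular values $s_n(F)\le\e^n$ such that $T-F$ or its adjoint is upper triangular and has a spanning set of eigenvectors. The theorem of Apostol, Foia\c s and Voiculescu gives a perturbation that is only known to be compact. We also show that a small rank-one perturbation is enough for every cyclic operator whose spectrum has analytic capacity zero.
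\end{abstract}
\maketitle

\section{Introduction}

Operators without nontrivial invariant subspaces were first constructed by Enflo \cite{E} and Read \cite{R} on non-reflexive Banach spaces. Examples on Hilbert space have recently been announced \cite{C}, including quasinilpotent ones \cite{Q}; for the hyperinvariant subspace problem see \cite{O}. These examples are not used below, but they make the following question concrete: how far can such an operator be from the operators whose invariant subspaces behave as in finite dimensions?

One invariant subspace can always be created by a very small perturbation. A half-space is a closed subspace whose dimension and codimension are both infinite. The work of Brown and Pearcy \cite{BP} and the papers \cite{APTT}, \cite{PT}, \cite{T1} led to the following result of M\"uller \cite{M}; see also Tcaciuc \cite{T2}.

\begin{theorem}\label{Tmuller}
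Every operator on an infinite-dimensional complex Banach space has a perturbation of rank at most one and of arbitrarily small norm with an invariant half-space.
\end{theorem}

This says nothing about the perturbed operator on the half-space or on the quotient. The full analogue of Schur's theorem would be a triangular form. An operator on a Hilbert space is called \emph{triangular} if its matrix in some orthonormal basis $(e_n)_{n=1}^\infty$ is upper triangular. Here the basic result follows from the work of Halmos \cite{H} and of Apostol, Foia\c s and Voiculescu \cite{AFV}.

\begin{theorem}\label{Tafv}
If an operator $T$ on a separable Hilbert space has no nontrivial hyperinvariant subspace, then each of $T$, $T^*$ is the sum of a triangular operator and a compact operator of arbitrarily small norm.
\end{theorem}

So the perturbation is of rank one in Theorem \ref{Tmuller}, but merely compact in Theorem \ref{Tafv}. Triangularity modulo smaller ideals was studied by Voiculescu \cite{V1}, \cite{V2}, and there are obstructions to it. For example, multiplication by the variable on $L^2[0,1]$ is not triangular modulo the trace class. Much is known about small perturbations of normal and subnormal operators, see e.g.\ \cite{Ba}, \cite{GJWZ}. For general operators, as far as we know, the compact operators in Theorem \ref{Tafv} have not been replaced by any Schatten class.

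In this paper we show that for one of the operators $T,T^*$ they can be replaced by all Schatten classes at once, and by much less. The main result (Theorem \ref{main}) is the following alternative, valid for every operator $T$ on a separable Hilbert space:

\smallskip
\emph{Either $T$ has a nontrivial hyperinvariant subspace, or for every $\e>0$ there is an operator $F$ with $s_n(F)\le\e^n$ for all $n$ such that $T-F$ or its adjoint is triangular and has a spanning set of eigenvectors.}
\smallskip

In particular, up to taking the adjoint, every counterexample to the invariant subspace problem on Hilbert space is an exponentially small perturbation of an upper triangular matrix.

In the last section we reach rank one under an assumption on the spectrum. If $T$ and $T^*$ are cyclic and $\si(T)$ has analytic capacity zero, then a generic rank-one perturbation of $T$ is quasisimilar to a diagonal operator (Theorem \ref{generic}). This applies to all quasinilpotent operators without invariant subspaces. For perturbations in the direction of a prescribed cyclic vector, analytic capacity zero is exactly the condition on the spectrum that guarantees spanning eigenvectors (Theorem \ref{sharp}).

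Three questions are left open. For a general operator without invariant subspaces we do not know whether $F$ can be of rank one, nor whether the conclusion holds for both $T$ and $T^*$. Moreover, unlike Theorem \ref{Tmuller}, our results are proved only for Hilbert spaces.

The proof does not use Theorem \ref{Tafv}. As in \cite{APTT}, \cite{PT} and \cite{M}, values of a resolvent are turned into eigenvectors of a perturbation; for weak resolvents in this context see also \cite{BDKMP}. Proposition \ref{P1} rests on a simple case of Bishop's duality \cite{Bi}, Proposition \ref{P2} is in the spirit of Aronszajn and Smith \cite{AS}, and the use of weakly null approximate eigenvectors follows S.~Brown \cite{Br}. The main new step is Lemma \ref{key}. It adds eigenvectors one at a time, pays for each of them by the progress it makes, and applies the maximum principle to the operator that remains.

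\section{Preliminaries}

Throughout, $H$ is a separable infinite-dimensional complex Hilbert space and $B(H)$ is the algebra of bounded operators on $H$. We write $N(T)$ and $R(T)$ for the kernel and the range of $T$. Projections are orthogonal, and $P_K$ is the projection onto a closed subspace $K$. A set \emph{spans} $K$ if its closed linear span is $K$. The operator $h\mapsto\langle h,v\rangle u$ is denoted by $u\otimes v$.

A closed subspace is \emph{hyperinvariant} for $T$ if it is invariant for all operators commuting with $T$. An operator is triangular if and only if it has an increasing sequence of finite-dimensional invariant subspaces with dense union. If the diagonal entries of its triangular matrix are distinct, then its eigenvectors span $H$.

The singular values of a compact operator $F$ between Hilbert spaces are $s_n(F)=\inf\{\|F-F'\|:\rank F'<n\}$. They satisfy $s_{m+n-1}(F+F')\le s_m(F)+s_n(F')$. For $0<q<1$ set
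$$
|F|_q=\sup_{n\ge1}q^{-n}s_n(F).
$$
Then $\|F\|\le|F|_q$ and $|XFY|_q\le\|X\|\,|F|_q\,\|Y\|$. If $\rank F\le d$, then $|F|_q\le q^{-d}\|F\|$. The following lemma replaces the triangle inequality.

\begin{lemma}\label{sum}
Let $F_1,F_2,\dots$ be a finite or infinite sequence of operators with $\rank F_k\le d_k<\infty$. Set $D_0=0$ and $D_k=d_1+\cdots+d_k$. Then
$$
\Bigl|\sum_kF_k\Bigr|_q\le\sum_kq^{-D_{k-1}}|F_k|_q
$$
whenever the right-hand side is finite.
\end{lemma}

\begin{proof}
The series $F=\sum_kF_k$ converges in norm. If $n>D_k$ for all $k$, then $s_n(F)=0$. Otherwise let $D_{k-1}<n\le D_k$. Then
$$
s_n(F)\le s_{n-D_{k-1}}(F_k)+\sum_{l>k}\|F_l\|\le\sum_{l\ge k}q^{n-D_{l-1}}|F_l|_q,
$$
since $n\le D_{l-1}$ for $l>k$.
\end{proof}

The lemma applies in particular to a row $V=(V_1,\dots,V_N)$ of operators $V_k:\CC^{d_k}\to H$, acting on $\CC^{d_1}\oplus\cdots\oplus\CC^{d_N}$. If the $V_k$ are chosen one after another and each $|V_k|_q$ can be made arbitrarily small, then so can $|V|_q$. This is true even if $d_k$ depends on the choice of $V_k$.

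The next lemma is the standard argument of \cite{H} and \cite{V2}, adapted to $|\cdot|_q$.

\begin{lemma}\label{halmos}
Let $T\in B(H)$ and $0<q<1$. Suppose that for all $x_1,\dots,x_m\in H$ and $\eta>0$ there is a finite-rank projection $P$ with $\|x_i-Px_i\|<\eta$ for all $i$ and $|(I-P)TP|_q<\eta$. Then for every $\e>0$ there is an operator $F$ with $|F|_q\le\e$ such that $T-F$ is triangular.
\end{lemma}

\begin{proof}
We first show that $R(P)$ can be made to contain a given finite-dimensional subspace $L$. Take finite-rank projections $P_k$ with $\|(I-P_k)P_L\|\to0$ and $|(I-P_k)TP_k|_q\to0$. The operators $W_k=I-(I-P_k)P_L$ tend to $I$ in norm, and $W_kL\subset R(P_k)$. For large $k$ let $P_k'$ be the projection onto $W_k^{-1}R(P_k)\supset L$. Then
$$
(I-P_k')TP_k'=(I-P_k')W_k^{-1}\cdot(I-P_k)W_kTW_k^{-1}P_k\cdot W_kP_k'.
$$
The operators $W_kTW_k^{-1}-T$ have rank at most $2\dim L$ and tend to $0$ in norm. So $|(I-P_k')TP_k'|_q\to0$ by Lemma \ref{sum}.

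Hence there are finite-rank projections $0=P_0\le P_1\le\cdots$ converging strongly to $I$ with $|(I-P_k)TP_k|_q\le2^{-k}\e\,q^{\rank P_{k-1}}$. Set
$$
F=\sum_{k=1}^\infty(I-P_k)T(P_k-P_{k-1}).
$$
By Lemma \ref{sum}, $|F|_q\le\e$. Since $(T-F)(P_k-P_{k-1})=P_kT(P_k-P_{k-1})$, all subspaces $R(P_k)$ are invariant for $T-F$.
\end{proof}

For $T\in B(H)$, $a\in\CC$ and $r>0$ write
$$
H_T(a,r)=\Bigl\{x\in H:\sup_{m\ge0}r^{-m}\|(T-a)^mx\|<\infty\Bigr\}.
$$
This is a linear manifold, and its closure is hyperinvariant for $T$.

Suppose that neither $T$ nor $T^*$ has an eigenvalue, and let $\la\in\si(T)$. Then $T-\la$ has dense range, so it is not bounded below. Any unit vectors $z_k$ with $(T-\la)z_k\to0$ tend weakly to $0$, because their weak cluster points lie in $N(T-\la)$. Hence they can be chosen orthogonal to any given finite-dimensional subspace. We call $(z_k)$ a \emph{singular sequence} at $\la$.

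A compact set $\Sigma\subset\CC$ has \emph{analytic capacity zero} if every bounded analytic function on $\CC\setminus\Sigma$ is constant. Then $\CC\setminus\Sigma$ is connected and dense. All compact sets of zero length have this property. The following theorem of Tolsa (\cite{To1}; see \cite{To2}, Chapters 4 and 6) is needed only for one implication of Theorem \ref{sharp}.

\begin{theorem}\label{tolsa}
A compact set $\Sigma$ has positive analytic capacity if and only if it carries a nonzero finite positive measure $\mu$ without atoms such that the operators
$$
(Y_tf)(z)=\int_{|z-\zeta|>t}\frac{f(\zeta)}{z-\zeta}\,d\mu(\zeta)\qquad(t>0)
$$
are uniformly bounded on $L^2(\mu)$. In this case $\mu$ can be chosen so that also $\sup_t\|Y_t1\|_{L^\infty(\mu)}<\infty$.
\end{theorem}

\section{Main result}

The proof has two parts. First we write an arbitrary vector as a sum of approximate eigenvectors whose errors lie in the range of one small operator. Then we turn such sums into invariant subspaces.

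\begin{definition}
An operator $T\in B(H)$ has \emph{property} (D) if for all $x\in H$, $q\in(0,1)$ and $\e>0$ there are an operator $V:\CC^d\to H$ and finitely many $y_j\in H$, $\la_j\in\CC$, $c_j\in\CC^d$ such that
$$
(T-\la_j)y_j=Vc_j,\qquad\Bigl\|x-\sum_jy_j\Bigr\|<\e,\qquad|V|_q\sum_j\|c_j\|<\e.
$$
\end{definition}

We may replace $V$ by $tV$ and $c_j$ by $c_j/t$. So both $|V|_q$ and $\sum_j\|c_j\|$ can be made arbitrarily small.

\begin{proposition}\label{P1}
Let $T\in B(H)$ and $\delta>0$. If $H_{T^*}(a,\delta)=\{0\}$ for all $a\in\CC$, then $T$ has property {\rm(D)}.
\end{proposition}

\begin{proof}
Fix $x$, $q$ and $\e$. Let $a\in\CC$ and $\theta>0$. The finite sums $\sum_m\delta^{-m}(T-a)^mb_m$ with $\sum_m\|b_m\|<\theta/2$ form an absolutely convex set. If a functional $\langle\cdot,y\rangle$ is bounded on it, then $y\in H_{T^*}(\bar a,\delta)$, and so $y=0$. By the Hahn--Banach theorem the set is dense. Adding the error of approximation to $b_0$, we get
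$$
x=\sum_{m=0}^M\delta^{-m}(T-a)^mb_m,\qquad\sum_{m=0}^M\|b_m\|<\theta.
$$
Since $(T-a)^m-(\la-a)^m$ is divisible by $T-\la$, there is an $H$-valued polynomial $w$ with
$$
(T-\la)w(\la)=x-\sum_{m=0}^M\delta^{-m}(\la-a)^mb_m=x-V_ac(\la).
$$
Here $V_a:\CC^{M+1}\to H$ has the columns $q^mb_m$, and $c(\la)$ has the coordinates $\bigl(\frac{\la-a}{q\delta}\bigr)^m$. Omitting the first $n-1$ columns shows that $s_n(V_a)\le q^{n-1}\theta$. So $|V_a|_q\le\theta/q$. Moreover, $\|c(\la)\|\le2$ for $|\la-a|\le q\delta/2$.

Let $\Delta$ be a closed square containing $\si(T)$ in its interior. Cut it into congruent closed squares $\Delta_1,\dots,\Delta_N$ of diameter at most $q\delta$. Let $\ell$ be the total length of the edges of this grid. Apply the above construction successively at the centers of $\Delta_1,\dots,\Delta_N$, with sufficiently small numbers $\theta$, and form the row $V$ of the resulting operators. By Lemma \ref{sum} we can achieve $|V|_q<\e/\ell$. We obtain polynomials $w_k$ and $g_k$ such that
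$$
(T-\la)w_k(\la)=x-Vg_k(\la),\qquad\|g_k(\la)\|\le2\qquad(\la\in\Delta_k).
$$
The same relations hold on the closure $\Delta_0$ of $\CC\setminus\Delta$, with $w_0(\la)=(T-\la)^{-1}x$ and $g_0=0$. By Cauchy's theorem,
$$
2\pi i\,x=\sum_{k=1}^N\int_{\partial\Delta_k}w_k(\la)\,d\la-\int_{\partial\Delta}w_0(\la)\,d\la.
$$
Each edge of the grid separates two of the sets $\Delta_0,\dots,\Delta_N$, say $\Delta_k$ and $\Delta_l$. With a suitable orientation it contributes $\int(w_k-w_l)\,d\la$ to the right-hand side. On this edge we have
$$
(T-\la)(w_k-w_l)=V(g_l-g_k),\qquad\|g_l-g_k\|\le4.
$$
Replace the integrals by Riemann sums and divide by $2\pi i$. The terms of these sums are vectors $y_j$ with $(T-\la_j)y_j=Vc_j$ and $\sum_j\|c_j\|\le4\ell/2\pi\le\ell$. For fine partitions, $\|x-\sum_jy_j\|<\e$.
\end{proof}

Property (D) also holds in the opposite situation.

\begin{proposition}\label{P2}
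Let $T\in B(H)$. If for every $r>0$ there is $a\in\CC$ such that $H_T(a,r)$ is dense, then $T$ has property {\rm(D)}.
\end{proposition}

\begin{proof}
Fix $x$, $q$ and $\e$, and let $r>0$. Choose $a$ and $x'\in H_T(a,r)$ with $\|x-x'\|<\e/2$. The series $w(\la)=\sum_{m\ge0}(\la-a)^{-m-1}(T-a)^mx'$ converges uniformly on the circle $|\la-a|=2r$. It satisfies $(T-\la)w(\la)=-x'$, and its integral over the circle is $2\pi i\,x'$. Define $V:\CC\to H$ by $V1=x'$. Riemann sums give $y_j,\la_j,c_j$ with $(T-\la_j)y_j=Vc_j$, $\|x-\sum_jy_j\|<\e$ and $\sum_j|c_j|\le2r$. Since $|V|_q\le(\|x\|+\e)/q$, it is enough to take $r$ small.
\end{proof}

The vectors $y_j$ obtained in this way may be almost linearly dependent, and the points $\la_j$ need not lie in the spectrum. So their span need not be close to invariant. The next lemma constructs a subspace that is.

\begin{lemma}\label{key}
Let $T\in B(H)$ be such that neither $T$ nor $T^*$ has an eigenvalue. Let $0<q<1$, $0<\tau\le1$ and $V:\CC^d\to H$. Let $J$ be the disjoint union of finite sets $J_1,\dots,J_m$, and suppose that
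$$
(T-\la_j)y_j=Vc_j\quad(j\in J),\qquad\sum_{j\in J}\|c_j\|\le\tau.
$$
Set $x_i=\sum_{j\in J_i}y_j$ and assume that $\sum_{i=1}^m\|x_i\|^2<1$. Then for every $\eta>0$ there is a finite-rank projection $P$ such that
$$
\|x_i-Px_i\|\le3\sqrt\tau\quad(i=1,\dots,m),\qquad|(I-P)TP|_q\le2|V|_q+\eta.
$$
\end{lemma}

\begin{proof}
If $c_j=0$ then $y_j=0$, so we may assume that all $c_j$ are nonzero. Let $J'=\{j\in J:\la_j\in\si(T)\}$ and $J''=J\setminus J'$. Let $Q$ be the finite-dimensional subspace spanned by all vectors $y_j$ and by the subspaces $(T-\la_j)^{-1}R(V)$ with $j\in J''$.

Let $j\in J''$ and let $G:H\to\CC^d$ vanish on $Q$. Then the operator $Z=(T-\la_j)^{-1}VG$ satisfies $Z^2=0$. So $T-VG-\la_j$ has the inverse $(I+Z)(T-\la_j)^{-1}$. Hence there is a constant $C$ such that, for all sufficiently small $\theta>0$,
\begin{equation}\label{inv}
\|(T-VG-E-\la_j)^{-1}\|\le C
\end{equation}
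whenever $j\in J''$, $G|_Q=0$, $\|G\|\le2$ and $\|E\|\le2\theta$. Fix such a $\theta$ satisfying also
\begin{equation}\label{theta}
2q^{-d-|J|}\theta\le\eta,\qquad2C\theta\sum_{j\in J}\|y_j\|\le\tau.
\end{equation}

We construct finite-dimensional subspaces $K_0\subset K_1\subset\cdots$ and finite-rank operators $G_n:H\to\CC^d$ and $E_n\in B(H)$ such that $G_n|_Q=0$ and $K_n$ is invariant for
$$
S_n=T-VG_n-E_n.
$$
Write $P_n=P_{K_n}$.

\smallskip
\emph{Step 1. The initial subspace.} Using singular sequences, choose orthonormal vectors $z_j\perp Q$ $(j\in J')$ such that the operator
$$
E_0=\sum_{j\in J'}\bigl((T-\la_j)z_j\bigr)\otimes z_j
$$
satisfies $|E_0|_q\le\theta$. Set $t_j=\|c_j\|^{1/2}$ and $G_0=\sum_{j\in J'}t_j^{-1}c_j\otimes z_j$. Then $\|G_0\|^2\le\sum_j\|c_j\|\le1$ and $G_0|_Q=0$. Moreover, $(S_0-\la_j)(y_j+t_jz_j)=0$ for $j\in J'$. Let $K_0$ be the span of these eigenvectors $y_j+t_jz_j$. We have
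\begin{equation}\label{start}
\dist\Bigl(\sum_{j\in J_i\cap J'}y_j,\,K_0\Bigr)\le\Bigl\|\sum_{j\in J_i\cap J'}t_jz_j\Bigr\|\le\sqrt\tau\qquad(i=1,\dots,m).
\end{equation}

\smallskip
\emph{Step 2. The induction.} Extend $x_1,\dots,x_m$ to a sequence $(x_i)_{i=1}^\infty$ that spans $H$ and satisfies $\sum_i\|x_i\|^2\le1$. Define
$$
\gamma(w)=\sum_{i=1}^\infty|\langle w,x_i\rangle|^2\quad(w\in H),\qquad\varphi(t)=\theta\,t\,q^{1/t}\quad(0<t\le1).
$$
The quadratic form $\gamma$ is positive on nonzero vectors and is continuous along weakly convergent sequences. The sum of its values over any orthonormal system is at most $1$.

Suppose that $K_n,G_n,E_n$ have been constructed. A triple $(w,\la,c)\in H\times\CC\times\CC^d$ is \emph{admissible at stage $n$} if $\|w\|=1$, $w\perp K_n$, and
\begin{itemize}
\item[(a)] the vector $e=(I-P_n)\bigl((S_n-\la)w-Vc\bigr)$ satisfies $\|e\|<\varphi(\gamma(w))$;
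\item[(b)] either $c=0$, or $\|c\|^2<\gamma(w)\dist(w,K_n+Q)^2$.
\end{itemize}
If there is no such triple, set $\gamma_n=0$ and leave $K_n,G_n,E_n$ unchanged. Otherwise let $\gamma_n$ be the supremum of $\gamma(w)$ over all admissible triples. Choose an admissible triple $(w_n,\mu_n,a_n)$ with $\gamma(w_n)\ge\gamma_n/2$, and let $e_n$ be the corresponding vector in (a). Set $w_n'=(I-P_{K_n+Q})w_n$ and
$$
K_{n+1}=K_n+\CC w_n,\qquad G_{n+1}=G_n+\frac{a_n\otimes w_n'}{\|w_n'\|^2},\qquad E_{n+1}=E_n+e_n\otimes w_n.
$$
If $a_n=0$, the second formula means $G_{n+1}=G_n$; if $a_n\ne0$, then $w_n'\ne0$ by (b). We have $G_{n+1}|_Q=0$ and $S_{n+1}=S_n$ on $K_n$. Furthermore,
$$
(S_{n+1}-\mu_n)w_n=(S_n-\mu_n)w_n-Va_n-e_n\in K_n.
$$
So $K_{n+1}$ is invariant for $S_{n+1}$.

The vectors $w_n$ are orthonormal. Hence $\sum_n\gamma(w_n)\le1$ and
\begin{equation}\label{gain}
\lim_{n\to\infty}\gamma_n=0.
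\end{equation}
Since $w_n'$ lies in $K_{n+1}+Q$ and is orthogonal to $K_n+Q$, the vectors $w_n'$ are also pairwise orthogonal. By (b), the increments of $G_n$ are orthogonal in the Hilbert--Schmidt norm, and the sum of the squares of their norms is at most $\sum_n\gamma(w_n)\le1$. Thus $G_n$ converges in norm to an operator $G$, and $\|G_n\|\le2$. By (a), $\sum_n\|e_n\|\le\theta$. So $E_n$ converges in norm to an operator $E$ with $\|E\|\le2\theta$.

For each $k\ge1$, at most $k-1$ of the numbers $\gamma(w_n)$ exceed $1/k$. The sum of $\|e_n\|$ over the remaining indices is at most $\theta q^k$. Therefore $|E_n-E_0|_q\le\theta$ for all $n$. Since $(I-P_n)TP_n=(I-P_n)(VG_n+E_n)P_n$, Lemma \ref{sum} and (\ref{theta}) give
\begin{equation}\label{small}
|(I-P_n)TP_n|_q\le2|V|_q+q^{-d}\theta+q^{-d-|J|}\theta\le2|V|_q+\eta.
\end{equation}

Let $K$ be the closure of $\bigcup_nK_n$ and $S=T-VG-E$. Then $S=S_n$ on $K_n$, so $K$ is invariant for $S$. Set $P^\perp=I-P_K$, and let $A$ be the compression of $S$ to $K^\perp$. Thus $AP^\perp=P^\perp S$. By (\ref{small}), it remains to prove that $\|P^\perp x_i\|\le2\sqrt\tau$ for $i\le m$; then $P=P_n$ works for large $n$. We may assume that $K\ne H$.

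\smallskip
\emph{Step 3. The limit operator.} Suppose that
$$
0\ne w\in K^\perp,\qquad(A-\la)w=P^\perp Vc.
$$
We claim that
\begin{itemize}
\item[(i)] $c\ne0$; in particular, $A$ has no eigenvalues;
\item[(ii)] $\gamma(w)\dist\bigl(w/\|w\|,K+Q\bigr)^2\le\|c\|^2$;
\item[(iii)] if $\la\in\si(T)$, then $\gamma(w)\le\|c\|^2$.
\end{itemize}
By homogeneity we may assume that $\|w\|=1$. The vectors
$$
r_n=(I-P_n)\bigl((S_n-\la)w-Vc\bigr)
$$
converge in norm to $(A-\la)w-P^\perp Vc=0$. Also $\dist(w,K_n+Q)\ge\dist(w,K+Q)$. So if (i) or (ii) fails, then $(w,\la,c)$ is admissible at all late stages. This gives $\gamma_n\ge\gamma(w)>0$ for large $n$, contrary to (\ref{gain}).

Suppose that $\la\in\si(T)$ and $\|c\|^2<\gamma(w)$. Choose $\alpha,\beta>0$ with $\alpha^2+\beta^2=1$ and $\|c\|^2<\beta^2\gamma(w)$. Let $n$ be so large that $\alpha\|r_n\|<\varphi(\alpha^2\gamma(w))$. Take a singular sequence $(z'_k)$ at $\la$ orthogonal to $K_n+Q+\CC w$, and set $u_k=\alpha w+\beta z'_k$. Then $\|u_k\|=1$, $u_k\perp K_n$ and $\dist(u_k,K_n+Q)\ge\beta$. Since $S_n-T$ has finite rank, $(S_n-\la)z'_k\to0$. Hence, as $k\to\infty$,
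$$
\gamma(u_k)\to\alpha^2\gamma(w),\qquad(I-P_n)\bigl((S_n-\la)u_k-V(\alpha c)\bigr)\to\alpha r_n.
$$
So $(u_k,\la,\alpha c)$ is admissible at stage $n$ for all large $k$. Thus $\gamma_n\ge\alpha^2\gamma(w)$ for all large $n$, which again contradicts (\ref{gain}). This proves (iii).

\smallskip
\emph{Step 4. The maximum principle.} Fix $i\le m$ and $j\in J''$. Let $\Omega$ be the component of $\CC\setminus\si(T)$ containing $\la_j$. For $\la\in\Omega$ the operator $S-\la$ is Fredholm, since $S-T$ is compact. So $R(A-\la)=P^\perp R(S-\la)$ has finite codimension in $K^\perp$. By (i), $A-\la$ is injective, and hence Fredholm. By (\ref{inv}), $A-\la_j$ is onto, and its inverse $P^\perp(S-\la_j)^{-1}|_{K^\perp}$ has norm at most $C$. The index is constant on $\Omega$, so $A-\la$ is invertible for all $\la\in\Omega$. Set
$$
w(\la)=(A-\la)^{-1}P^\perp Vc_j,\qquad f(\la)=\langle w(\la),x_i\rangle\qquad(\la\in\Omega).
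$$
Then $f$ is analytic and $|f(\la)|^2\le\gamma(w(\la))$. If $\Omega$ is unbounded, then $f$ tends to $0$ at infinity.

Let $\zeta_k\in\Omega$ and $\zeta_k\to\zeta\in\partial\Omega\subset\si(T)$. We show that $\limsup_k|f(\zeta_k)|\le\|c_j\|$. Passing to a subsequence, it is enough to consider two cases.

If $w(\zeta_k)$ converges weakly to a vector $w$, then $(A-\zeta)w=P^\perp Vc_j$ and $f(\zeta_k)\to\langle w,x_i\rangle$. By (iii), $|\langle w,x_i\rangle|\le\|c_j\|$.

If $\|w(\zeta_k)\|\to\infty$, then the unit vectors $v_k=w(\zeta_k)/\|w(\zeta_k)\|$ satisfy $(A-\zeta)v_k\to0$. By (i) they tend weakly to $0$. They are orthogonal to $K$, and $K+Q=K\oplus P^\perp Q$ with $\dim P^\perp Q<\infty$. So $\dist(v_k,K+Q)\to1$, and the estimate follows from (ii).

By the maximum principle, $|f(\la_j)|\le\|c_j\|$. Since $Gy_j=0$, we have $(A-\la_j)P^\perp y_j=P^\perp(Vc_j-Ey_j)$. Therefore $P^\perp y_j=w(\la_j)-(A-\la_j)^{-1}P^\perp Ey_j$ and
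$$
|\langle P^\perp y_j,x_i\rangle|\le\|c_j\|+2C\theta\|y_j\|\qquad(j\in J'').
$$
Together with (\ref{start}) and (\ref{theta}), this gives
\begin{align*}
\|P^\perp x_i\|^2&=\Bigl\langle P^\perp\sum_{j\in J_i\cap J'}y_j,\,P^\perp x_i\Bigr\rangle+\sum_{j\in J_i\cap J''}\langle P^\perp y_j,x_i\rangle\\
&\le\sqrt\tau\,\|P^\perp x_i\|+2\tau.
\end{align*}
Hence $\|P^\perp x_i\|\le2\sqrt\tau$.
\end{proof}

\begin{proposition}\label{P3}
Let $T\in B(H)$ have property {\rm(D)}, and suppose that neither $T$ nor $T^*$ has an eigenvalue. Then for all $q\in(0,1)$ and $\e>0$ there is an operator $F$ with $|F|_q\le\e$ such that $T-F$ is triangular.
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma \ref{halmos}. Let $x_1,\dots,x_m\in H$. After rescaling we may assume that $\sum_i\|x_i\|^2<1$. Let $\tau>0$ be small. Apply property (D) to $x_1,\dots,x_m$ successively, and form the row $V$ of the $m$ operators obtained. By Lemma \ref{sum} we can arrange that $|V|_q\le\tau$ and that there are vectors $x_i'=\sum_{j\in J_i}y_j$ with
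$$
\|x_i-x_i'\|\le\tau,\qquad(T-\la_j)y_j=Vc_j,\qquad\sum_j\|c_j\|\le\tau.
$$
For small $\tau$ we have $\sum_i\|x_i'\|^2<1$. Lemma \ref{key} with $\eta=\tau$ gives a finite-rank projection $P$ with $\|x_i-Px_i\|\le\tau+3\sqrt\tau$ and $|(I-P)TP|_q\le3\tau$. Both bounds tend to $0$ with $\tau$.
\end{proof}

\begin{theorem}\label{main}
Let $T\in B(H)$ have no nontrivial hyperinvariant subspace. Then at least one operator $T'\in\{T,T^*\}$ has the following property. For every $\e>0$ there is an operator $F\in B(H)$ with
$$
s_n(F)\le\e^n\qquad(n=1,2,\dots)
$$
such that $T'-F$ is triangular with distinct diagonal entries. In particular, the eigenvectors of $T'-F$ span $H$.
\end{theorem}

\begin{proof}
Suppose first that $T$ is not a scalar multiple of the identity. The subspaces $N(T-\la)$ and $\overline{R(T-\la)}$ are hyperinvariant, so neither $T$ nor $T^*$ has an eigenvalue. Likewise, each manifold $H_T(a,r)$ is either $\{0\}$ or dense.

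If there is $\delta>0$ such that $H_T(a,\delta)=\{0\}$ for all $a$, then $T'=T^*$ has property (D) by Proposition \ref{P1}. Otherwise for every $r>0$ some $H_T(a,r)$ is dense, and $T'=T$ has property (D) by Proposition \ref{P2}.

Let $0<\e<1$ and $q=\e^2/2$. By Proposition \ref{P3}, there is an operator $F_1$ with $s_n(F_1)\le q^n$ such that $T'-F_1$ is triangular. If $T$ is a scalar, the same holds with $T'=T$ and $F_1=0$.

Let $F_2$ be diagonal in a basis in which $T'-F_1$ is upper triangular. Choose its $n$-th entry inductively, of modulus at most $q^n$, so that the diagonal entries of $T'-F_1-F_2$ are distinct. Then $F=F_1+F_2$ satisfies
$$
s_{2n}(F)\le s_{2n-1}(F)\le2q^n\le\e^{2n}\qquad(n=1,2,\dots).\qedhere
$$
\end{proof}

Read in the other direction, Theorem \ref{main} is a criterion for hyperinvariant subspaces that is stable under perturbations. Denote by $S_p(H)$ the Schatten class.

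\begin{corollary}
Let $0<p<\infty$ and $T\in B(H)$. Suppose that neither $T$ nor $T^*$ is the sum of a triangular operator and an element of $S_p(H)$. Then $T+X$ has a nontrivial hyperinvariant subspace for every $X\in S_p(H)$.
\end{corollary}

\begin{proof}
Otherwise apply Theorem \ref{main} to $T+X$ with $\e=1/2$. The resulting operator $F$ belongs to $S_p(H)$, which contradicts the assumption.
\end{proof}

The hypothesis of Theorem \ref{main} cannot be omitted. We recall the classical example. Let $T$ be multiplication by the variable on $L^2[0,1]$, and let $Y$ be the Hilbert transform on this space, with kernel $(s-t)^{-1}$. Then $TY-YT=1\otimes1$. Suppose that $T-F$ is triangular and $F$ is of trace class. Let $P_n$ be the projection onto the span of the first $n$ basis vectors. Then $(I-P_n)TP_n=(I-P_n)FP_n\to0$ in the trace norm. Since $T=T^*$, also $P_nT-TP_n\to0$ in the trace norm. This is impossible, because $\tr\bigl((P_nT-TP_n)Y\bigr)=\tr\bigl(P_n(TY-YT)\bigr)\to1$.

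\section{Rank-one perturbations}

If the spectrum has analytic capacity zero, then the idea of Lemma \ref{key} can be carried out without error terms and in a single direction.

\begin{proposition}\label{P4}
Let $T\in B(H)$ have spectrum of analytic capacity zero, and let $u$ be a cyclic vector for $T$. Let $v_0\in H$ and $\e>0$. Then there is $v\in H$ with $\|v-v_0\|\le\e\|u\|$ such that the eigenvectors of $T-u\otimes v$ corresponding to eigenvalues outside $\si(T)$ span $H$.
\end{proposition}

\begin{proof}
Let $\Omega=\CC\setminus\si(T)$. Consider the pairs $(K,v)$, where $K$ is a closed subspace spanned by some eigenvectors of $T-u\otimes v$ with eigenvalues in $\Omega$, and
$$
v-v_0\in K,\qquad\|v-v_0\|\le\e\|P_Ku\|.
$$
The pair $(\{0\},v_0)$ is one of them. Write $(K,v)\le(K',v')$ if $K\subset K'$ and $v'-v\perp K$. In this case $T-u\otimes v$ and $T-u\otimes v'$ agree on $K$, and
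$$
\|v'-v\|^2=\|v'-v_0\|^2-\|v-v_0\|^2.
$$
So the vectors of any chain converge in norm. Their limit, together with the closure of the union of the subspaces, is an upper bound of the chain. By Zorn's lemma there is a maximal pair $(K,v)$. Set $S=T-u\otimes v$ and $y=u-P_Ku$.

Suppose that $y\ne0$. The set $\si(S)\cap\Omega$ consists of the solutions of $\langle(T-\la)^{-1}u,v\rangle=1$. Since $\Omega$ is connected and the left-hand side vanishes at infinity, this set is discrete in $\Omega$. The function $f(\la)=\langle(S-\la)^{-1}u,y\rangle$ is analytic on $\Omega\setminus\si(S)$, and $\la f(\la)\to-\|y\|^2\ne0$ as $\la\to\infty$. If $f$ were bounded, it would extend to a nonconstant bounded analytic function on $\Omega$. So there is $\la\in\Omega\setminus\si(S)$ with $|f(\la)|\ge1/\e$.

Set $z=(S-\la)^{-1}u$ and $w=z-P_Kz$. Then $\langle w,u\rangle=f(\la)$, so $w\ne0$. Define
$$
K'=K+\CC z,\qquad v'=v+\frac{w}{\|w\|^2}.
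$$
Then $v'-v\perp K$, $v'-v_0\in K'$, and $(T-u\otimes v')z=Sz-u=\la z$. Furthermore,
$$
\|v'-v_0\|^2=\|v-v_0\|^2+\frac1{\|w\|^2}\le\e^2\Bigl(\|P_Ku\|^2+\frac{|\langle w,u\rangle|^2}{\|w\|^2}\Bigr)=\e^2\|P_{K'}u\|^2.
$$
This contradicts the maximality of $(K,v)$.

Hence $u\in K$. Since $K$ is invariant for $S$ and contains $u$, it is invariant for $T$. As $u$ is cyclic, $K=H$.
\end{proof}

Recall that operators $S$ and $D$ are \emph{quasisimilar} if $SX=XD$ and $X'S=DX'$ for some injective operators $X,X'$ with dense ranges.

\begin{theorem}\label{generic}
Let $T\in B(H)$ have spectrum of analytic capacity zero, and suppose that $T$ and $T^*$ are cyclic. Then there is a dense $G_\delta$ set of pairs $(u,v)\in H\times H$ for which $T-u\otimes v$ has the following properties: its eigenvectors span $H$, so do those of its adjoint, and it is quasisimilar to a diagonal operator with distinct entries. In particular, there are such perturbations of arbitrarily small norm.
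\end{theorem}

\begin{proof}
Let $\Omega=\CC\setminus\si(T)$ and
$$
Z(u,v)=\{\la\in\Omega:\langle(T-\la)^{-1}u,v\rangle=1\}.
$$
This is the set of eigenvalues of $T-u\otimes v$ in $\Omega$, and the eigenvectors for $\la\in Z(u,v)$ are the multiples of $(T-\la)^{-1}u$. Let $K(u,v)$ be the closed span of these eigenvectors.

If $(u_k,v_k)\to(u,v)$, then by Hurwitz's theorem each point of $Z(u,v)$ is a limit of points of $Z(u_k,v_k)$. Hence $\dist(x,K(u,v))$ is an upper semicontinuous function of $(u,v)$ for each $x\in H$. So the pairs with $K(u,v)=H$ form a $G_\delta$ set.

If $u_0$ is cyclic and the zeros of a polynomial $p$ lie in $\Omega$, then $p(T)$ is invertible and $p(T)u_0$ is cyclic. Since $\Omega$ is dense, the cyclic vectors are dense in $H$. By Proposition \ref{P4}, our $G_\delta$ set is dense. Apply the same argument to $T^*-v\otimes u$ and intersect the two sets.

Let $(u,v)$ lie in the intersection, and enumerate $Z(u,v)$ as $\la_1,\la_2,\dots$. Let $x_n$ and $y_n$ be unit eigenvectors of $S=T-u\otimes v$ and $S^*$ for $\la_n$ and $\bar\la_n$, respectively. Both sequences span $H$, and $\langle x_n,y_k\rangle=0$ for $n\ne k$. Consequently $\langle x_n,y_n\rangle\ne0$. So the operators
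$$
X:\ell^2\to H,\quad X(\alpha_n)=\sum_n2^{-n}\alpha_nx_n,\qquad X':H\to\ell^2,\quad X'h=\bigl(2^{-n}\langle h,y_n\rangle\bigr)
$$
are injective and have dense ranges. They intertwine $S$ and the diagonal operator with entries $\la_n$.
\end{proof}

Finally, the assumption on the spectrum in Proposition \ref{P4} is exactly the right one.

\begin{theorem}\label{sharp}
For a nonempty compact set $\Sigma\subset\CC$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Sigma$ has analytic capacity zero;
\item[(ii)] for every $T\in B(H)$ with $\si(T)\subset\Sigma$ and every cyclic vector $u$ of $T$, there is $v\in H$ such that the eigenvectors of $T-u\otimes v$ span $H$.
\end{itemize}
If they hold, then $v$ can be chosen of arbitrarily small norm.
\end{theorem}

\begin{proof}
Compact subsets of $\Sigma$ inherit condition (i). So the implication (i)$\Rightarrow$(ii) and the last statement follow from Proposition \ref{P4}.

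Suppose that (i) fails, and take a measure on $\Sigma$ given by Theorem \ref{tolsa}. Remove from $\Sigma$ countable dense families of horizontal and vertical lines of measure zero. By inner regularity we obtain a totally disconnected compact set $\Sigma_0\subset\Sigma$ of positive measure. Theorem \ref{tolsa}, applied to the restricted measure, shows that $\Sigma_0$ has positive analytic capacity. Let $\mu$ be a measure on $\Sigma_0$ with all the properties listed in that theorem.

Let $T$ be multiplication by $z$ on $L^2(\mu)$. It has no eigenvalues, and $\si(T)\subset\Sigma$. By Lavrentiev's theorem the polynomials are dense in $C(\Sigma_0)$, so $u=1$ is cyclic. Let $Y$ be a cluster point of the operators $Y_t$, as $t\to0$, in the weak operator topology. Then $h=Y1$ is a bounded function, and
$$
TY-YT=1\otimes1,\qquad\int f\,Yg\,d\mu=-\int g\,Yf\,d\mu\qquad(f,g\in L^2(\mu)).
$$

Let $v\in L^2(\mu)$ be arbitrary, and set $g=1+Y\bar v+h\bar v\in L^2(\mu)$. We have $\int Y\bar v\,d\mu=-\int h\bar v\,d\mu$. So $\int g\,d\mu=\mu(\Sigma_0)$, and $g\ne0$.

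Let $k$ be an eigenvector of $T-1\otimes v$ with eigenvalue $\la$. Then $(z-\la)k=\langle k,v\rangle$, and this constant is nonzero. So we may assume that $(z-\la)k=1$ and $\int k\bar v\,d\mu=1$. Write $b=\int k\,d\mu$. The commutation relation gives $(z-\la)Yk=h+b$, that is, $Yk=(h+b)k$. Hence
$$
\int kg\,d\mu=b-\int\bar v\,(h+b)k\,d\mu+\int kh\bar v\,d\mu=0.
$$
So all eigenvectors of $T-1\otimes v$ are orthogonal to $\bar g\ne0$, and (ii) fails.
\end{proof}

\end{document}
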